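\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,9in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Uniqueness for fast diffusion on noncompact manifolds]
{Fast diffusion on noncompact manifolds:\\ a short proof of uniqueness\\ via running maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo, Muratori and Punzo proved that, under a sharp lower bound on the radial Ricci curvature, the fast diffusion equation $u_t=\Delta u^m$, $0<m<1$, has at most one nonnegative distributional solution in $L^2_{\loc}$ with a given initial datum. We give a short direct proof. It rests on an elementary energy inequality for the maximum in time of a function, and it needs no minimal solution, no duality argument and no boundary traces. The same proof covers solutions that change sign and belong only to $L^{1+m}_{\loc}$. We also give short proofs of the accompanying results on strong solutions, on the inequality $\Delta U\ge\alpha U^p$, and on existence.
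\end{abstract}

\maketitle

\section{Introduction}

This paper concerns uniqueness, with no restriction on growth at infinity, for the \emph{fast diffusion equation}
\begin{equation}\label{cauchy}
\begin{cases}
u_t=\Delta u^m & \text{in } M\times(0,\infty)\,,\\
u=u_0 & \text{on } M\times\{0\}\,.
\end{cases}
\end{equation}
Here $m\in(0,1)$, $u^m:=\sign(u)|u|^m$, and $M$ is a complete, connected, noncompact Riemannian manifold of dimension $n$, with volume measure $\mu$. We write $r$ for the distance from a fixed point $o$. The geometric hypothesis is that the Ricci curvature in the direction $\nabla r$ satisfies
\begin{equation}\label{ric}
\mathrm{Ric}_o\ge-(n-1)\,\frac{\psi''(r)}{\psi(r)}\qquad\text{in } M\setminus(\{o\}\cup\operatorname{cut}(o))\,,
\end{equation}
where $\psi\in C^\infty((0,\infty))\cap C^1([0,\infty))$, $\psi'\ge0$, $\psi(0)=0$, $\psi'(0)=1$, and
\begin{equation}\label{div}
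\vartheta(\rho):=\int_0^\rho\frac{\int_0^s\psi(\sigma)^{n-1}\,d\sigma}{\psi(s)^{n-1}}\,ds\longrightarrow\infty\qquad\text{as }\rho\to\infty\,.
\end{equation}

In $\mathbb R^n$, Herrero and Pierre \cite{HP} solved \eqref{cauchy} for all $L^1_{\loc}$ data and proved uniqueness among strong solutions. According to the recent preprint \cite{BPQ}, their solutions are strong when the datum is nonnegative. On manifolds, uniqueness was first obtained for integrable data in nonpositive curvature \cite{BGV}, and for strong solutions when the negative part of the curvature decays \cite{BS}. For bounded solutions it is equivalent to stochastic completeness \cite{GIM,GIMP}.

The closest work is that of Grillo, Muratori and Punzo \cite{GMP}. Under \eqref{ric}--\eqref{div}, which is sharp on model manifolds, they proved uniqueness of nonnegative distributional solutions in $L^2_{\loc}$, as well as uniqueness of strong solutions. The difficulty with distributional solutions is that Kato's inequality cannot be applied directly to their difference. In \cite{GMP} this is overcome by reducing to \emph{ordered} solutions. A candidate minimal solution is built by a triple approximation. It is then compared with an arbitrary solution by means of a boundary integration-by-parts formula for integrable functions, a dual parabolic problem and a Green function barrier. The difference leads to a subsolution of $\Delta U=\alpha U^{1/m}$. This is shown to vanish by an extension of the Li--Schoen mean value inequality, a barrier and a second duality argument.

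We compare two arbitrary solutions $u,v$ directly. Their \emph{potential} $W=\int_0^t(u^m-v^m)\,ds$ satisfies
\[
W_t=u^m-v^m\,,\qquad \Delta W=u-v\,.
\]
Let $b>0$ be a Keller--Osserman barrier and put $V=W-tb$. Then $\Delta V\ge0$ wherever $V_t>0$. On the other hand, for any sufficiently integrable $V$ that vanishes initially and on the lateral boundary,
\begin{equation}\label{idea}
\frac12\int\Big|\nabla\max_{0\le t\le T}V\Big|^2d\mu\le\int_0^T\!\!\int(V_t)^+(-\Delta V)^+\,d\mu\,dt\,.
\end{equation}
This follows from a telescoping sum, and for our $V$ the integrand on the right is zero. A version of \eqref{idea} with a cut-off function therefore gives $W\le tb$, and $b$ can be taken arbitrarily small.

\subsection{Statements of the main results}

We adopt the notions of solution of \cite{GMP}.

\begin{definition}\label{defsol}
Let $u_0\in L^1_{\loc}(M)$. A \emph{distributional solution} of \eqref{cauchy} is a function $u\in L^1_{\loc}(M\times[0,\infty))$ such that $u_t=\Delta u^m$ in $\mathcal D'(M\times(0,\infty))$ and
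\[
\operatorname*{ess\,lim}_{t\to0^+}\int_Mu(t)\,\varphi\,d\mu=\int_Mu_0\,\varphi\,d\mu\qquad\forall\varphi\in C_c^\infty(M)\,.
\]
It is called \emph{strong} if moreover $u_t\in L^1_{\loc}(M\times(0,\infty))$.
\end{definition}

\begin{theorem}[Uniqueness of distributional solutions]\label{main}
Assume \eqref{ric}--\eqref{div}. If $u,v\in L^{1+m}_{\loc}(M\times[0,\infty))$ are distributional solutions of \eqref{cauchy} with the same initial datum, then $u=v$ almost everywhere.
\end{theorem}

Since $L^2_{\loc}\subset L^{1+m}_{\loc}$, this contains \cite[Theorem 1.6]{GMP}: every nonnegative $L^2_{\loc}$ solution equals the minimal one. (We use the numbering of the March 2020 arXiv version.) Theorem \ref{main} also removes the sign condition and lowers the integrability exponent.

The next three statements are the other main results of \cite{GMP}, namely Theorems 1.7, 1.5 and 1.2--1.3 there. The proof of Theorem \ref{main} uses none of them. We prove them as well, so that nothing is quoted from that paper, not even the existence of the minimal solution.

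\begin{theorem}[Nonexistence for the elliptic problem]\label{ell}
Assume \eqref{ric}--\eqref{div}, and let $p>1$, $\alpha>0$ and $U\in L^p_{\loc}(M)$. Then $U=0$ in each of the following cases:

\noindent (i) $U\ge0$ and $\Delta U\ge\alpha U^p$ in $\mathcal D'(M)$;

\noindent (ii) $\Delta U=\alpha|U|^{p-1}U$ in $\mathcal D'(M)$.
\end{theorem}

\begin{theorem}[Uniqueness of strong solutions]\label{strong}
Assume \eqref{ric}--\eqref{div}. If $u,v$ are strong solutions of \eqref{cauchy} and $u(t)-v(t)\to0$ in $L^1_{\loc}(M)$ as $t\to0^+$, then $u=v$ almost everywhere.
\end{theorem}

\begin{theorem}[Existence and minimality]\label{exist}
Without any curvature assumption:

\noindent (i) for every $u_0\in L^1_{\loc}(M)$, problem \eqref{cauchy} has a distributional solution that belongs to $C([0,\infty);L^1_{\loc}(M))$;

\noindent (ii) if $0\le u_0\in L^2_{\loc}(M)$, the set of nonnegative distributional solutions in $L^2_{\loc}(M\times[0,\infty))$ has a least element $\underline u$.
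\end{theorem}

\begin{remark}[Origin of the ideas]
Barriers that blow up at the boundary are due to Keller and Osserman \cite{K,O}, and were applied to distributional solutions by Brezis \cite{Bre}. The particular barrier we use is that of \cite[Lemma 4.2]{GMP}. Integrating the equation in time is a classical device in uniqueness proofs; see \cite{BC,HP,V}. Inequality \eqref{idea} may be viewed as an energy analogue of the parabolic Aleksandrov estimate of Krylov and Tso \cite{Kry,Tso}. The running maximum is a one-sided play operator, and the pointwise inequality \eqref{tele} is of a type familiar in the theory of hysteresis \cite{Vis} and in pathwise proofs of Doob's inequality \cite{ABPST}. What is new, as far as we know, is the use of this inequality on the potential, and the resulting proof of Theorem \ref{main}. Sections \ref{sec-ell} and \ref{sec-ex} streamline known arguments, whose sources are indicated there.
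\end{remark}

\subsection{Plan of the paper}
Section \ref{sec-tools} contains the barrier and the energy inequality. Theorem \ref{main} is proved in Section \ref{sec-main}. Theorems \ref{ell} and \ref{strong} are proved in Section \ref{sec-ell}, and Theorem \ref{exist} in Section \ref{sec-ex}.

\section{Barriers and an energy inequality for running maxima}\label{sec-tools}

Differential inequalities are meant in the sense of distributions, and we omit $d\mu$ and $dt$ from integrals. Let $1<q<\infty$ and let $q'$ be the conjugate exponent. By mollification in charts, an inequality $-\Delta y\le f$ with $y\in H^1_{\loc}$ and $f\in L^{q'}_{\loc}$ can be tested against any nonnegative, compactly supported function in $H^1\cap L^q$. In particular, suppose that $y$ is locally Lipschitz, $f$ is locally bounded and $\Phi\in C^2$ is nondecreasing. Testing with $\Phi'(y)\varphi$ shows that
\begin{equation}\label{chain}
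\Delta y\le f\quad\Longrightarrow\quad\Delta\Phi(y)\le\Phi'(y)f+\Phi''(y)|\nabla y|^2\,.
\end{equation}

\subsection{The barrier}
Assume \eqref{ric}--\eqref{div}, and set
\[
h:=\vartheta(r)\,,\qquad\Omega_R:=\{h<R\}\quad(R>0)\,.
\]
The function $h$ is locally Lipschitz. By \eqref{div} and completeness, the sets $\Omega_R$ are precompact, and they exhaust $M$. We claim that
\begin{equation}\label{h}
|\nabla h|^2\le2h\,,\qquad\Delta h\le1\qquad\text{in } M\,.
\end{equation}
Indeed, $\vartheta''+(n-1)\frac{\psi'}{\psi}\vartheta'=1$ and $0\le\vartheta'(\rho)\le\rho$. Thus $\vartheta''\le1$, and integrating $\vartheta'\vartheta''\le\vartheta'$ gives $(\vartheta')^2\le2\vartheta$. The Laplacian comparison theorem \cite[Theorem 1.11]{MRS} states that \eqref{ric} implies $\Delta r\le(n-1)\psi'(r)/\psi(r)$ weakly, including across the cut locus. By \eqref{chain}, $\Delta h\le1$ in $M\setminus\{o\}$. The point $o$ is removable because $|\nabla h|\le r$. The curvature hypothesis will play no further role.

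\begin{lemma}\label{barrier}
For all $p>1$ and $\lambda>0$ there is $\kappa\ge8$ such that, for every $R>0$,
\[
b_R:=\left(\frac{\kappa R}{(R-h)^2}\right)^{\frac1{p-1}}\qquad\text{satisfies}\qquad\Delta b_R\le\lambda\,b_R^{\,p}\quad\text{in }\Omega_R\,.
\]
Moreover, $b_R\to0$ pointwise as $R\to\infty$.
\end{lemma}

\begin{proof}
Put $\gamma=2/(p-1)$. By \eqref{chain} and \eqref{h},
\[
\Delta b_R\le\frac{\gamma(R-h)+2\gamma(\gamma+1)h}{(R-h)^2}\,b_R\le\frac{2\gamma(\gamma+1)R}{(R-h)^2}\,b_R=\frac{2\gamma(\gamma+1)}{\kappa}\,b_R^{\,p}\,.
\]
So $\kappa=8+2\gamma(\gamma+1)/\lambda$ will do. The last assertion is clear.
\end{proof}

\subsection{The running maximum}
The following is the localized form of \eqref{idea}.

\begin{lemma}\label{runmax}
Let $\Omega\subset M$ be open, $T>0$ and $2\le q<\infty$. Let $g\in L^q_{\loc}(\Omega\times[0,T])$ and $f\in L^{q'}_{\loc}(\Omega\times[0,T])$, and set
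\[
V(x,t):=\int_0^tg(x,s)\,ds\,,\qquad V^*(x):=\max_{0\le t\le T}V(x,t)\,.
\]
Suppose that $|\nabla V|\in L^2_{\loc}(\Omega\times[0,T])$ and that $-\Delta V(t)\le f(t)$ in $\Omega$ for a.e.\ $t$. Then $V^*\in H^1_{\loc}(\Omega)$, and every Lipschitz function $\chi\ge0$ with compact support in $\Omega$ satisfies
\begin{equation}\label{energy}
\frac12\int_\Omega\chi\,|\nabla V^*|^2\le\int_0^T\!\!\int_\Omega g^+\left(\chi f-\nabla\chi\cdot\nabla V\right)^+.
\end{equation}
\end{lemma}

\begin{proof}
The function $F:=(\chi f-\nabla\chi\cdot\nabla V)^+$ belongs to $L^{q'}(\Omega\times(0,T))$, since $q'\le2$. For a.e.\ $t$ we have $V(t)\in H^1_{\loc}\cap L^q_{\loc}$, and testing with $\chi\varphi$ gives
\begin{equation}\label{test}
\int_\Omega\chi\,\nabla V(t)\cdot\nabla\varphi\le\int_\Omega F(t)\,\varphi\qquad\text{whenever } 0\le\varphi\in H^1_{\loc}\cap L^q_{\loc}\,.
\end{equation}
Let $\tau=T/N$ and $\theta\in(0,\tau)$. Put $t_0=0$ and $t_i=\theta+(i-1)\tau$ for $1\le i\le N$. For a.e.\ $\theta$, all of $t_1,\dots,t_N$ are times at which \eqref{test} holds. Define
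\[
Y_0:=0\,,\qquad Y_i:=\max\{Y_{i-1},V(t_i)\}\,,\qquad\varphi_i:=Y_i-Y_{i-1}=\big(V(t_i)-Y_{i-1}\big)^+.
\]
Since $Y_{i-1}\ge V(t_{i-1})$, we have
\[
0\le\varphi_i\le\tau\,g_\tau(t_i)\,,\qquad\text{where }\ g_\tau(t):=\frac1\tau\int_{(t-\tau)^+}^tg^+(s)\,ds\,.
\]
Now $\nabla\varphi_i=0$ a.e.\ on $\{\varphi_i=0\}$, while $\nabla Y_i=\nabla V(t_i)$ a.e.\ on $\{\varphi_i>0\}$. Therefore
\begin{equation}\label{tele}
\nabla V(t_i)\cdot\nabla\varphi_i=\nabla Y_i\cdot(\nabla Y_i-\nabla Y_{i-1})\ge\tfrac12|\nabla Y_i|^2-\tfrac12|\nabla Y_{i-1}|^2\,.
\end{equation}
Using \eqref{test} with $t=t_i$, $\varphi=\varphi_i$ and summing over $i$, we get
\[
\frac12\int_\Omega\chi\,|\nabla Y_N|^2\le\tau\sum_{i=1}^N\int_\Omega F(t_i)\,g_\tau(t_i)\,.
\]
The mean of the right-hand side over $\theta\in(0,\tau)$ equals $\int_0^T\!\int_\Omega Fg_\tau$. For each $N$ we choose an admissible $\theta$ at which the right-hand side is at most this mean.

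Let $N\to\infty$. Then $g_\tau\to g^+$ in $L^q_{\loc}(\Omega\times[0,T])$, so the means tend to the right-hand side of \eqref{energy}. For a.e.\ $x$ the function $V(x,\cdot)$ is continuous, so $Y_N\to V^*$ a.e. The convergence also holds in $L^2_{\loc}$, because $0\le Y_N\le\int_0^Tg^+\,dt$. Taking $\chi=1$ on an arbitrary compact set shows that $V^*\in H^1_{\loc}(\Omega)$. For general $\chi$, weak lower semicontinuity gives \eqref{energy}.
\end{proof}

\section{Proof of uniqueness for distributional solutions}\label{sec-main}

For two solutions $u,v$ we write
\[
z:=u-v\,,\qquad w:=u^m-v^m\,,\qquad p:=1/m\,,\qquad\alpha:=2^{1-p}\,.
\]
Then $z_t=\Delta w$. Since $s\mapsto s^m$ is increasing and $|s^m-\sigma^m|\le2^{1-m}|s-\sigma|^m$ on $\mathbb R$,
\begin{equation}\label{zw}
\sign z=\sign w\,,\qquad|z|\ge\alpha|w|^p\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the potential.} Fix $T>0$ and put $q=p+1$, so that $q'=1+m$. By hypothesis, $w\in L^q_{\loc}$ and $z\in L^{q'}_{\loc}$ on $M\times[0,T]$. Let $W(t):=\int_0^tw(s)\,ds$. For $\varphi\in C_c^\infty(M)$, the function $t\mapsto\int_Mz(t)\varphi$ has derivative $\int_Mw(t)\Delta\varphi$ and essential limit zero at $t=0$. Letting $\varphi$ run through a countable dense family, we obtain
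\begin{equation}\label{pot}
\Delta W(t)=z(t)\quad\text{in } M\qquad\text{for a.e.\ } t\in(0,T)\,.
\end{equation}

It follows that $|\nabla W|\in L^2_{\loc}(M\times[0,T])$. For solutions in $L^2_{\loc}$ this is just interior $H^2$ regularity. In general we use interior $L^{q'}$ regularity (Weyl's lemma and \cite[Theorems 9.11 and 9.15]{GT}): the $L^{q'}$ norms of $y$ and $\Delta y$ on an open set control the $H^{2,q'}$ norm of $y$ on compact subsets. Hence, for $\eta\in C_c^\infty(M)$, the function $\eta W$ lies in $L^{q'}(0,T;H^{2,q'})$ as well as in $L^q(M\times(0,T))$. The inequality $\|\nabla y\|_2^2\le\|y\|_q\|\Delta y\|_{q'}$ holds on $C_c^\infty$ and extends by mollification to $y=\eta W(t)$. H\"older's inequality in time gives the claim.

\smallskip
\emph{Step 2: subtracting the barrier.} Fix $R>0$, and let $b=b_R$ be given by Lemma \ref{barrier} with $\lambda=\alpha/T$. On $\Omega_R\times[0,T]$ set
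\[
V:=W-tb\,,\qquad g:=w-b\,,\qquad f:=\alpha b^p-z\,.
\]
By \eqref{pot}, $-\Delta V=t\Delta b-z\le f$, so Lemma \ref{runmax} applies in $\Omega_R$. Where $g>0$ we have $w>b>0$, and hence $z\ge\alpha w^p>\alpha b^p$ by \eqref{zw}. Thus
\begin{equation}\label{sign}
f\le0\qquad\text{on }\{g>0\}\,.
\end{equation}

\smallskip
\emph{Step 3: cutting off.} For $0<\delta<R/2$ let
\[
\chi:=\min\Big\{1,\Big(\frac{R-h}{\delta}-1\Big)^+\Big\}\,,\qquad A_\delta:=\{\delta<R-h<2\delta\}\,.
\]
Then $\nabla\chi=-\delta^{-1}\one_{A_\delta}\nabla h$ a.e. Since $b$ is an increasing function of $h$, we have $\nabla\chi\cdot\nabla b\le0$. Together with \eqref{sign}, this gives
\begin{equation}\label{F}
(\chi f-\nabla\chi\cdot\nabla V)^+\le|\nabla\chi|\,|\nabla W|\qquad\text{on }\{g>0\}\,.
\end{equation}
On $A_\delta$, by \eqref{h} and $\kappa\ge8$,
\[
|\nabla\chi|^2\le\frac{2R}{\delta^2}\le\frac{8R}{(R-h)^2}\le b^{\,p-1}\,.
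\]
Where $g>0$, both $g$ and $b$ are smaller than $w$. Hence
\begin{equation}\label{absorb}
g^+|\nabla\chi|\le\one_{A_\delta}|w|^{q/2}\,.
\end{equation}
Since $0\le V^*\le\int_0^Tg^+\,dt$, it also follows that $(V^*)^2|\nabla\chi|^2\le T\,\one_{A_\delta}\int_0^T|w|^q\,dt$. Combining this with \eqref{energy}, \eqref{F} and \eqref{absorb}, we find
\begin{align*}
\int_{\Omega_R}|\nabla(\chi V^*)|^2&\le2\int_{\Omega_R}\chi\,|\nabla V^*|^2+2\int_{\Omega_R}(V^*)^2|\nabla\chi|^2\\
&\le\int_0^T\!\!\int_{A_\delta}\left(4\,|w|^{q/2}|\nabla W|+2T\,|w|^q\right).
\end{align*}
The last integrand does not depend on $\delta$, and it belongs to $L^1(\Omega_R\times(0,T))$ by Step 1. As $\delta\to0$ we have $\one_{A_\delta}\to0$ pointwise, so the right-hand side tends to zero, while $\chi\uparrow1$ in $\Omega_R$. Poincar\'e's inequality holds in $H^1_0(\Omega_R)$, because $\Omega_R$ is precompact and $M$ is connected and noncompact. Applying it to $\chi V^*$, we conclude that $V^*=0$.

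This means that $W\le tb_R$ in $\Omega_R\times[0,T]$. Letting $R\to\infty$ gives $W\le0$, and exchanging $u$ and $v$ gives $W=0$. By \eqref{pot}, $u=v$ a.e.\ in $M\times(0,T)$, and $T$ is arbitrary.
\end{proof}

\section{Proof of the results on the elliptic problem and on strong solutions}\label{sec-ell}

We use Kato's inequality \cite[Lemma A]{Kato}: if $y$ and $\Delta y$ are locally integrable, then $\Delta|y|\ge\sign(y)\Delta y$. We also need a classical fact of potential theory, which we prove for completeness.

\begin{lemma}\label{subh}
If $0\le U\in L^1_{\loc}(M)$ and $\Delta U\ge0$, then $U\in L^\infty_{\loc}(M)\cap H^1_{\loc}(M)$.
\end{lemma}

\begin{proof}
Let $D$ be a small geodesic ball and $\nu$ the restriction to $D$ of the Radon measure $\Delta U$. Let $P\in L^1(D)$ be the Dirichlet Green potential of $\nu$, so that $P\ge0$ and $-\Delta P=\nu$. By Weyl's lemma, $U+P$ is smooth in $D$. Being nonnegative, both $U$ and $P$ are therefore locally bounded in $D$.

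Let $P_\varepsilon:=e^{\varepsilon\Delta}P$, with the Dirichlet heat semigroup of $D$. This function is smooth and vanishes on $\partial D$, and $-\Delta P_\varepsilon=e^{\varepsilon\Delta}\nu$ has $L^1$ norm at most $\nu(D)$. Multiplying by $\min\{P_\varepsilon,k\}$ gives $\|\nabla\min\{P_\varepsilon,k\}\|_2^2\le k\,\nu(D)$. Since $P_\varepsilon\to P$ in $L^1(D)$, we get $\min\{P,k\}\in H^1(D)$ for every $k>0$. By local boundedness, $P$ belongs to $H^1_{\loc}(D)$, and so does $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
\emph{(i)} We argue in the spirit of \cite{Bre}. Take $b_R$ from Lemma \ref{barrier} with $\lambda=\alpha$. It blows up at $\partial\Omega_R$, so by Lemma \ref{subh} the function $\varphi:=(U-b_R)^+$ is bounded, belongs to $H^1$ and has compact support in $\Omega_R$. Testing $\Delta(U-b_R)\ge\alpha(U^p-b_R^{\,p})$ with $\varphi$ gives
\[
\int_{\Omega_R}|\nabla\varphi|^2+\alpha\int_{\Omega_R}(U^p-b_R^{\,p})\,\varphi\le0\,.
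\]
Hence $U\le b_R$ in $\Omega_R$. Letting $R\to\infty$ gives $U=0$.

\emph{(ii)} By Kato's inequality, part (i) applies to $|U|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
This reduction is essentially the one in \cite{HP,GIM,GMP}. We keep the notation of \eqref{zw}. Since $\Delta w=z_t$ is locally integrable, Kato's inequality gives $\Delta|w|\ge\sign(z)z_t=\partial_t|z|$. Using the initial condition, we obtain $\Delta\int_0^t|w|\,ds\ge|z(t)|$. Integrate this over $t\in(0,T)$. By \eqref{zw} and H\"older's inequality, the function $U:=\int_0^T(T-t)|w|\,dt$ satisfies
\[
\Delta U\ge\int_0^T|z|\,dt\ge\alpha\int_0^T|w|^p\,dt\ge\alpha\,T^{1-2p}\,U^p\,.
\]
In particular $U\in L^p_{\loc}(M)$. Theorem \ref{ell} gives $U=0$, so $u=v$ a.e.\ in $M\times(0,T)$ for every $T$.
\end{proof}

\section{Existence of solutions and of the minimal one}\label{sec-ex}

This section is independent of the previous ones and uses no curvature bound. The construction by monotone limits is that of \cite{HP}. Minimality is obtained by the classical duality method \cite{V}, as in \cite{PZ,GMP}, but a convex truncation of the test function takes the place of boundary traces.

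\subsection{Approximate solutions}
We recall the standard semigroup construction; see \cite[Chapter 10]{V}. Let $D$ be either $M$ or a smooth precompact domain, and let $p=1/m$, with $y^p:=\sign(y)|y|^p$. Let $X$ be the completion of $C_c^\infty(D)$ in the norm $\|\nabla y\|_2+\|y\|_{p+1}$. For $\tau>0$ and $f\in L^1\cap L^\infty(D)$, strictly convex minimization gives a unique $y\in X$ with
\begin{equation}\label{res}
\int_D(y^p-f)\,\varphi+\tau\int_D\nabla y\cdot\nabla\varphi=0\qquad\forall\varphi\in X\,.
\end{equation}
Put $J_\tau f:=y^p$. The test functions $(\pm y-\|f\|_\infty^m)^+$ give $\|J_\tau f\|_\infty\le\|f\|_\infty$. Testing the difference of two such identities with $\min\{(y-\tilde y)^+/\varepsilon,1\}$ and letting $\varepsilon\to0$ gives $\|(J_\tau f-J_\tau\tilde f)^+\|_1\le\|(f-\tilde f)^+\|_1$. So the maps $J_\tau$ extend to the resolvents of an $m$-accretive operator in $L^1(D)$. Its domain is dense, since it contains $y^p$ for all $y\in C_c^\infty(D)$.

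The Crandall--Liggett theorem \cite{CL} states that, for such an operator, $J_\tau^{\lceil t/\tau\rceil}f$ converges in $L^1(D)$ as $\tau\to0$, locally uniformly in $t\ge0$, to a continuous curve starting at $f$. Call this curve $v=S_Df$. It is bounded, and $S_D$ is odd and order preserving. Summation by parts in \eqref{res} gives
\begin{equation}\label{weak}
\int_Dv(T)\,\xi(T)-\int_Df\,\xi(0)=\int_0^T\!\!\int_D\left(v\,\xi_t+v^m\Delta\xi\right)
\end{equation}
for all $T>0$ and all $\xi\in C_c^\infty(\overline D\times[0,T])$ that vanish on $\partial D\times[0,T]$.

Now let $f\ge0$, $k\in\{1,2\}$ and $0\le\varphi\in C_c^\infty(D)$. Then
\[
\int_Dv(t)^k\varphi\le\int_Df^k\varphi+\int_0^t\!\!\int_Dv^{k-1+m}|\Delta\varphi|\,.
\]
For $k=1$ this follows from \eqref{weak}. For $k=2$, testing \eqref{res} with $2y^p\varphi$ gives $\int_D(y^{2p}-f^2)\varphi\le\frac{2\tau}{p+1}\int_Dy^{p+1}\Delta\varphi$; we iterate this and let $\tau\to0$.

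Choose $\varphi=\eta^N$, where $\eta\in C_c^\infty(D)$, $0\le\eta\le1$ and $N\ge4/(1-m)$ is an integer. Then $|\Delta\varphi|\le C\eta^{N-2}$, and Young's inequality gives $v^{k-1+m}|\Delta\varphi|\le v^k\varphi+C'$. By Gronwall's lemma we obtain the Herrero--Pierre type bound
\begin{equation}\label{local}
\int_Dv(t)^k\eta^N\le e^t\Big(\int_Df^k\eta^N+C''t\Big)\,,\qquad k=1,2\,,
\end{equation}
where $C''$ is independent of $f$ and $D$.

\subsection{Comparison and passage to the limit}

\begin{lemma}\label{comp}
Let $D$ be a smooth precompact domain, $0\le f\in L^\infty(D)$ and $v=S_Df$. Let $u\ge0$ be a distributional solution in $D$ with datum $u_0\in L^1(D)$, $u_0\ge f$. If $u\in L^2(D\times(0,T))$ for every $T$, then $v\le u$ a.e.
\end{lemma}

\begin{proof}
For a.e.\ $T$, the pair $(u,u_0)$ satisfies \eqref{weak} for all test functions in $C_c^\infty(D\times[0,T])$. Let $\xi\ge0$ be smooth on $\overline D\times[0,T]$ and zero on $\partial D\times[0,T]$. Take a smooth convex function $\beta$ with $\beta=0$ on $(-\infty,1]$ and $\beta'=1$ on $[2,\infty)$, and use $\varepsilon\beta(\xi/\varepsilon)$ as a test function for $u$. The term containing $\beta''$ is nonnegative, since $u\ge0$. We drop it and let $\varepsilon\to0$, recalling that $\xi_t$ and $\Delta\xi$ vanish a.e.\ on $\{\xi=0\}$. This shows that $(u,f)$ satisfies \eqref{weak} with ``$\ge$'' in place of ``$=$''. With $z=v-u$ and $w=v^m-u^m$, we deduce
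\[
\int_Dz(T)\,\xi(T)\le\int_0^T\!\!\int_D(z\,\xi_t+w\,\Delta\xi)\,.
\]

Let $0\le\omega\in C_c^\infty(D)$, and let $a$ be smooth and positive on $\overline D\times[0,T]$. By linear parabolic theory, the backward Dirichlet problem $\xi_t+a\Delta\xi=0$, $\xi(T)=\omega$, has a smooth solution $\xi\ge0$. Multiplying the equation by $\Delta\xi$ gives $\int_0^T\!\int_Da|\Delta\xi|^2\le\|\nabla\omega\|_2^2$. Therefore
\[
\int_Dz(T)\,\omega\le\int_0^T\!\!\int_D(w-az)\Delta\xi\le\|\nabla\omega\|_2\left(\int_0^T\!\!\int_D\frac{(w-az)^2}{a}\right)^{1/2}.
\]
By dominated convergence, the bound between the outer terms extends to every measurable $a$ with values in $[1/j,j]$. Take for $a$ the quotient $w/z$ truncated to this interval, with $a=1$ where $z=0$. Then $(w-az)^2/a\le(w^2+z^2)/j$. Letting $j\to\infty$ gives $z(T)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Consider a monotone sequence of solutions $v_j\in C([0,\infty);L^1_{\loc})$, defined on $M$ or on domains exhausting $M$. Suppose that it is bounded in $L^1_{\loc}(M\times[0,\infty))$ and that the initial data converge in $L^1_{\loc}(M)$. By monotone convergence, $v_j^m$ converges in $L^1_{\loc}(M\times[0,\infty))$. Each difference $v_i-v_j$ has constant sign, so for $0\le\varphi\in C_c^\infty(M)$ and large $i,j$ the equation gives
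\[
\sup_{t\le T}\int_M|v_i(t)-v_j(t)|\,\varphi\le\int_M|v_i(0)-v_j(0)|\,\varphi+\int_0^T\!\!\int_M|v_i^m-v_j^m|\,|\Delta\varphi|\,.
\]
Hence $v_j$ converges in $C([0,\infty);L^1_{\loc}(M))$ to a distributional solution with the limiting datum.

Let $\{D_j\}$ be an increasing exhaustion of $M$ by smooth precompact domains, and put $f_j^\pm:=\min\{u_0^\pm,j\}\one_{D_j}$.

\emph{(i)} The solutions $v_{ij}:=S_M(f_i^+-f_j^-)$ increase with $i$ and decrease with $j$. Moreover $|v_{ij}|\le S_M(f_i^++f_j^-)$, and the right-hand side is bounded in $L^1_{\loc}(M\times[0,\infty))$ by \eqref{local} with $k=1$. Apply the observation above twice, first as $i\to\infty$ and then as $j\to\infty$.

\emph{(ii)} Let $v_j:=S_{D_j}f_j^+$. By Lemma \ref{comp}, in $D_j$ we have $v_j\le v_{j+1}$, and also $v_j\le u$ for every nonnegative solution $u\in L^2_{\loc}(M\times[0,\infty))$ of \eqref{cauchy}. By \eqref{local} with $k=2$, the sequence is bounded in $L^2_{\loc}(M\times[0,\infty))$. Its limit $\underline u$ is therefore a nonnegative solution in this class, and $\underline u\le u$.
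\end{proof}

\end{document}
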